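\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[The whistle operation and intersection numbers]{The whistle cobordism operation for classifying spaces and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnote[0]{{\it 2020 Mathematics Subject Classification}: 55P50, 81T40, 55R35. \\
{\it Key words and phrases.} String topology, classifying space, topological quantum field theory, Euler characteristic.}


\begin{abstract}
We give a short geometric proof of Kuribayashi's theorem on the non-triviality of the whistle operations in the labeled string topology of the classifying space of a compact connected Lie group $G$. On the fibre over a point of $BG$, the whistle labeled by $H$ is computed by intersecting with the diagonal of $G/H\times G/H$. The proof also shows that the open-to-closed operation is non-trivial for every closed connected label and every coefficient field, and that the operation of the cylinder with a hole is non-trivial whenever the Euler characteristic of $G/H$ is non-zero in the field.
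\end{abstract}

\maketitle

\section{Introduction}

The string topology of Chas and Sullivan \cite{C-S} has a counterpart for the classifying space of a compact connected Lie group $G$, constructed by Chataur and Menichi \cite{C-M} and developed in \cite{H-L, K-M}. Guldberg \cite{G} extended it to an open-closed topological quantum field theory (TQFT) whose labels are closed connected subgroups $H$ of $G$. The passage from open strings to closed ones is made by the \emph{whistle} $W$. This cobordism is an annulus. One boundary circle is outgoing, and the other is the union of an incoming interval $I$ and a free arc $W^H$ labeled by $H$. Reading it backwards gives the cobordism $W^{\op}$, and $W\circ W^{\op}$ is a cylinder with a hole labeled by $H$. We write $\mu_\Sigma$ for the operation of a cobordism $\Sigma$. Throughout, coefficients lie in a field $\K$ of characteristic $p\geq 0$.

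Kuribayashi \cite[Theorem 1.1]{K} proved that $\mu_W$ and $\mu_{W^{\op}}$ are non-trivial when $H$ has maximal rank and neither $G$ nor $H$ has $p$-torsion in its integral homology. He proved the same for their composite when, in addition, the images in $H^*(BH)$ of the generators $x_i$ of $H^*(BG)$ have degrees prime to $p$. The following statement contains all three assertions.

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group and let $H$ be a closed connected subgroup, used as the label of $W$.
\begin{enumerate}
\item[(i)] The operation $\mu_W$ is non-trivial.
\item[(ii)] If $H$ has maximal rank and $H_*(G;\Z)$ has no $p$-torsion, then $\mu_{W^{\op}}$ is non-trivial.
\item[(iii)] If the Euler characteristic $\chi(G/H)$ is non-zero in $\K$, then $\mu_W\circ\mu_{W^{\op}}=\mu_{W\circ W^{\op}}$ is non-trivial. This is the case if the hypotheses of {\rm (ii)} hold and $p$ divides none of the degrees of the polynomial generators $x_1,\dots,x_l$ of $H^*(BG)$.
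\end{enumerate}
\end{thm}

The proof in \cite{K} determines three cohomology algebras by Eilenberg--Moore spectral sequences. It then computes the integration along the fibre through transgressions and Zeeman's comparison theorem, and applies a theorem of Smith on Jacobian determinants. Here these steps are replaced by two intersection numbers in $G/H\times G/H$: the diagonal meets a factor once, and it meets itself $\chi(G/H)$ times. The only spectral sequence we compute is that of $G/T\to BT\to BG$, for a maximal torus $T$, and it collapses by parity.

Several of the ingredients have a history. The correspondence \eqref{eq:corr} below is a compact analogue of Lusztig's horocycle correspondence \cite{L}, which Ben-Zvi and Nadler \cite{BZ-N} placed in a field theory. Obtaining $\chi(G/H)$ by counting the fixed points of elements of $G$ on $G/H$ goes back to Weil \cite{We} and to Hopf and Samelson \cite{H-S}. In the string topology of manifolds, the Euler characteristic of the label appears similarly in the operation of a cylinder with a hole; see \cite{T}. The survival of the fundamental class of $G$ in the free loop space $LBG$ (Lemma \ref{lem:G}) is known in connection with the unit of the string product; see \cite[Remark 3.12]{G-L} and \cite{K-M}. We prove it directly with a Thom class.

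Section 2 recalls the definition of the operations and the classical facts we use. Section 3 contains the proof and closes with a remark on the sharpness of (iii).

\section{A review of the whistle operations}

We follow \cite[Section 2.3]{G} and \cite[Section 2]{K}. Fix a universal principal $G$-bundle $E\to BG$. For a left $G$-space $Y$, let $Y_G=E\times_G Y$, so that $[eg,y]=[e,gy]$. The inclusion $Y\to Y_G$ of a fibre is always denoted by $j$. Put
\[
X=G/H,\qquad n=\dim G,\qquad d=\dim X.
\]
The closed manifold $X$ is orientable, since $H$ is connected. We take $BH=X_G$, with its bundle projection $B\iota\colon BH\to BG$.

A point of $\M(W)$ is a map $W\to BG$ together with a lift to $BH$ of its restriction to $W^H$. A point of $\M(I)$ is a path in $BG$ together with lifts to $BH$ of its two ends. Restriction to the incoming and outgoing boundaries gives fibrations
\begin{equation}\label{eq:whistle}
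\M(I)\xleftarrow{\ h\ }\M(W)\xrightarrow{\ k\ }LBG .
\end{equation}
The operations on homology are
\[
\mu_W=k_*\circ h_!,\qquad \mu_{W^{\op}}=h_*\circ k_!,
\]
where the subscript $!$ denotes integration along the fibre. They depend on orientations of the fibres only through non-zero scalars. The equality $\mu_W\circ\mu_{W^{\op}}=\mu_{W\circ W^{\op}}$ is the gluing law of the TQFT \cite[Theorem 1.2.3]{G}.

Let $f\colon P\to B$ be an oriented fibration whose fibre is homotopy equivalent to a closed connected oriented $m$-manifold. Then $f_!$ is the edge map $H_q(B)=E^2_{q,m}\to E^\infty_{q,m}\subset H_{q+m}(P)$ of the Serre spectral sequence. We need two standard properties; see \cite[Section 8]{B-H} and \cite{C-M}.
\begin{enumerate}
\item[(a)] The map $f_!$ is natural for homotopy pullback squares. In particular, $f_![\pt]$ is the fundamental class of a fibre.
\item[(b)] If $f$ is a smooth bundle of closed connected oriented manifolds, then $f_!$ is Poincar\'e dual to $f^*$ up to sign. Hence $f_![B]=\pm[P]$, and intersection numbers satisfy $f_!(a)\cdot b=\pm\, a\cdot f_*(b)$.
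\end{enumerate}

For (ii) and the last sentence of (iii) we also use two classical facts about a compact connected Lie group $G$ of rank $l$ with maximal torus $T$.
\begin{enumerate}
\item[(c)] If $H_*(G;\Z)$ has no $p$-torsion, then $H^*(BG)=\K[x_1,\dots,x_l]$ with generators of even degree (Borel \cite{Bo}; see also \cite{M-T}).
\item[(d)] The homology of $G/T$ is concentrated in even degrees (Bott \cite{Bott}).
\end{enumerate}

\section{Proof of the main result}

The argument has three steps.
\begin{enumerate}
\item Identify \eqref{eq:whistle} with the Borel construction on a diagram of closed manifolds.
\item Compute the operations on these manifolds by Poincar\'e duality.
\item Check that the two resulting classes survive in the Borel construction.
\end{enumerate}

Let $G$ act on itself by conjugation and on products diagonally. Consider the equivariant maps
\begin{equation}\label{eq:corr}
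X\times X\xleftarrow{\ \alpha\ }G\times X\xrightarrow{\ \beta\ }G,
\qquad \alpha(g,x)=(gx,x),\quad \beta(g,x)=g.
\end{equation}
They are smooth bundles of closed connected oriented manifolds, with fibres $H$ and $X$ respectively.

\begin{lem}\label{lem:model}
The diagram \eqref{eq:whistle} is weakly equivalent to
\[
(X\times X)_G\xleftarrow{\ \alpha_G\ }(G\times X)_G\xrightarrow{\ \beta_G\ }G_G .
\]
\end{lem}

\begin{proof}
As in \cite{K}, retract $W$ onto its outgoing circle so that $W^H$ goes to the base point and $I$ goes once around. This retraction is a homotopy equivalence both on $W$ and on $W^H$. It therefore identifies $\M(W)$, up to homotopy, with $LBG\times_{BG}BH$, and then $h(\gamma,b)=(b,\gamma,b)$ and $k(\gamma,b)=\gamma$. Thus \eqref{eq:whistle} is obtained by pulling back the path fibration $BG^I\to BG\times BG$ to the diagram
\[
BH\times BH\xleftarrow{\ \mathrm{diagonal}\ }BH\xrightarrow{\ B\iota\ }BG
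\]
of spaces over $BG\times BG$.

We may replace the path fibration by the bundle $Z=(E\times E)/G\to BG\times BG$. Indeed, the two projections $Z\to BG$ are homotopy equivalences with a common section, so they are homotopic. A homotopy between them is a homotopy equivalence $Z\to BG^I$ lying over $BG\times BG$.

The three pullbacks of $Z$ are
\[
(E\times E)\times_G(X\times X)\longleftarrow (G\times X)_G\xrightarrow{\ \beta_G\ }G_G,
\]
where $[e,g]\in G_G$ stands for $[eg^{-1},e]\in Z$. Since $[e,x]=[eg^{-1},gx]$ in $BH$, the left map is $[e,g,x]\mapsto[eg^{-1},e,gx,x]$. Forgetting the first factor $E$ is a homotopy equivalence, and it turns this map into $\alpha_G$.
\end{proof}

From now on we identify the two diagrams. Let $\Delta\subset X\times X$ be the diagonal.

\begin{prop}\label{prop:formula}
For every $a\in H_d(X\times X)$,
\[
\mu_{W^{\op}}[\pt]=\pm\, j_*[\Delta]
\qquad\text{and}\qquad
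\mu_W(j_*a)=\pm\,(a\cdot[\Delta])\; j_*[G].
\]
\end{prop}

\begin{proof}
The maps $\alpha$ and $\beta$ are the pullbacks of $\alpha_G$ and $\beta_G$ along the fibre inclusions. By (a),
\[
\mu_{W^{\op}}\circ j_*=j_*\circ\alpha_*\beta_!,\qquad
\mu_W\circ j_*=j_*\circ\beta_*\alpha_! .
\]
The map $\alpha$ carries $\beta^{-1}(1)=\{1\}\times X$ diffeomorphically onto $\Delta$. So $\alpha_*\beta_![\pt]=\pm[\Delta]$, which gives the first formula. The class $\beta_*\alpha_!a$ has degree $d+\dim H=n$, so it is a multiple of $[G]$. By (b), applied twice, the coefficient is
\[
(\beta_*\alpha_!a)\cdot[\pt]=\pm\,(\alpha_!a)\cdot(\beta_![\pt])
=\pm\, a\cdot(\alpha_*\beta_![\pt])=\pm\, a\cdot[\Delta]. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:G}
The class $j_*[G]\in H_n(G_G)$ is non-zero.
\end{lem}

\begin{proof}
Conjugation fixes $1\in G$, and the exponential map identifies an invariant neighborhood of $1$ with an invariant ball in the Lie algebra $\g$. Collapsing the complement of this neighborhood gives an equivariant map $G\to\g\cup\{\infty\}$ of degree $\pm1$, and hence a map from $G_G$ to the Thom space of the vector bundle $\g_G\to BG$. This bundle is orientable because $G$ is connected. The pullback of its Thom class takes the value $\pm1$ on $j_*[G]$.
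\end{proof}

\begin{lem}\label{lem:X}
Suppose that $H$ has maximal rank and $H_*(G;\Z)$ has no $p$-torsion. Write $\deg x_i=2d_i$. Then $j_*[X]\in H_d(BH)$ is non-zero, and $\chi(X)$ divides $d_1\cdots d_l$.
\end{lem}

\begin{proof}
Choose a maximal torus $T$ of $G$ contained in $H$, and let $q\colon G/T\to X$ be the projection, with fibre $H/T$. By (c) and (d), the Serre spectral sequence of $G/T\to (G/T)_G=BT\to BG$ is concentrated in even degrees, so it collapses. In particular $j_*[G/T]\neq0$. By (a) and (b),
\[
(q_G)_!\,j_*[X]=j_*\,q_![X]=\pm\, j_*[G/T]\neq 0,
\]
so $j_*[X]\neq 0$. The collapse also shows that the Poincar\'e polynomial of $G/T$ is $\prod_{i=1}^l(1-t^{2d_i})/(1-t^2)$. At $t=1$ this gives $d_1\cdots d_l=\chi(G/T)=\chi(X)\,\chi(H/T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Since $[X\times\pt]\cdot[\Delta]=\pm1$, Proposition \ref{prop:formula} and Lemma \ref{lem:G} give
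\[
\mu_W(j_*[X\times\pt])=\pm\, j_*[G]\neq0 .
\]

(ii) The first projection $(X\times X)_G\to X_G$ sends $\mu_{W^{\op}}[\pt]=\pm j_*[\Delta]$ to $\pm j_*[X]$, which is non-zero by Lemma \ref{lem:X}.

(iii) Since $[\Delta]\cdot[\Delta]=\chi(X)$, Proposition \ref{prop:formula} gives
\begin{equation}\label{eq:chi}
(\mu_W\circ\mu_{W^{\op}})[\pt]=\pm\,\chi(X)\, j_*[G].
\end{equation}
By Lemma \ref{lem:G}, this is non-zero if $\chi(X)\neq0$ in $\K$. Finally, assume the hypotheses of (ii) and that $p$ divides no $\deg x_i$. Then $d_1\cdots d_l$ is non-zero in $\K$, and by Lemma \ref{lem:X} so is its divisor $\chi(X)$.
\end{proof}

\begin{rem}
(1) The condition on the Euler characteristic is strictly weaker than the condition on degrees. For a prime $p$, take $G=U(p+1)$ and $H=U(p)\times U(1)$. The Chern class $c_p$ has degree $2p$, while $\chi(G/H)=p+1$ is non-zero in $\K$. This includes $p=2$, where the condition on degrees fails for every non-trivial $G$.

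(2) If $H_*(G;\Z)$ has no $p$-torsion, the condition $\chi(G/H)\neq0$ in $\K$ is also necessary in (iii). In that case $H^*(LBG)$ is generated as an $H^*(BG)$-module by classes of degree at most $n$; see the computation in \cite[Section 3]{K}. The dual of $\mu_W\circ\mu_{W^{\op}}$ lowers degrees by $n$, and it is $H^*(BG)$-linear because the diagram of Lemma \ref{lem:model} lies over $BG$. It is therefore determined by its component $H^n(LBG)\to H^0(LBG)$. By \eqref{eq:chi}, this component vanishes when $\chi(G/H)=0$ in $\K$.
\end{rem}

\end{document}
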